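\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,top=3cm,bottom=3.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bp}{\mathbf p}
\newcommand{\bY}{\mathbf Y}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
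\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Palais' theorem in infinite dimension and its converse]
{Palais' completeness theorem in infinite dimension\\ and its converse for holomorphic control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lie algebra generated by complete analytic vector fields consists of complete vector fields if it satisfies one polynomial identity which fails in the Witt algebra. For holomorphic vector fields we show that this condition is also necessary, and we use it to characterize the control systems whose solutions are entire for all polynomial controls.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Palais \cite{Pa} states that \emph{if a finite dimensional Lie algebra of vector fields is generated by complete vector fields, then all of its elements are complete.} With no restriction on the Lie algebra, even the sum of two complete fields may blow up. Bonfiglioli, Montanari and Morbidelli \cite{BMM} replaced finite dimensionality by a quantitative hypothesis, involutivity with globally bounded coefficients, and obtained global solutions of the associated control systems. It remains to understand which property of the Lie algebra itself makes Palais' theorem true.

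This paper has two aims. The first is to prove the theorem, for analytic fields, under a purely algebraic condition which is much weaker than finite dimensionality. The second, and main, aim is to show that for holomorphic fields this condition is necessary, and that it follows from a seemingly much weaker completeness property.

Let $\K=\R$ or $\C$ and let $M$ be a connected $\K$-analytic manifold. Vector fields are $\K$-analytic unless otherwise stated, and $X$ is \emph{complete} if its flow $e^{tX}$ is defined on $M$ for all $t\in\K$. Let $W=\K[z]\p_z$ be the Witt algebra. We say that a Lie algebra satisfies a \emph{non-Witt identity} if some Lie polynomial vanishes identically on it, but not on $W$.

\begin{theorem}\label{direct}
Let $\g$ be a Lie algebra of analytic vector fields on $M$, generated by complete vector fields. If $\g$ satisfies a non-Witt identity, then every element of $\g$ is complete. Moreover, for all $Y_1,\dots,Y_q\in\g$, $b\in L^1_{\rm loc}(\R,\K^q)$ and $x\in M$, the solution of
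\begin{equation}\label{cauchy}
\dot\gamma=\sum_{j=1}^q b_j(t)Y_j(\gamma),\qquad\gamma(0)=x,
\end{equation}
is defined on the whole of $\R$.
\end{theorem}

Non-Witt identities hold in finite dimensional algebras, in solvable algebras and in Lie algebras of matrices over a commutative $\K$-algebra. The property passes to subalgebras, quotients and extensions (see Fact 1 below). No growth condition is imposed on the fields. For instance, the last example in \cite{BMM} is solvable, so it is covered whatever analytic function is used to define it. The theorem does not contain the result of \cite{BMM}, which allows finite smoothness and puts no algebraic restriction on $\g$.

Both hypotheses are needed. Over $\R$, no identity valid in $W$ implies the conclusion (Example \ref{line}). For $C^\infty$ fields the conclusion fails even if $[\g,\g]$ is abelian (Example \ref{smooth}).

An earlier infinite dimensional version of Palais' work is due to Abouqateb and Neeb \cite{AN}. It concerns the integration to a group action of a locally exponential algebra of complete fields; we do not address integration here. The local structure of transitive solvable algebras of vector fields, including some infinite dimensional ones, is studied in \cite{GG}.

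We now turn to the converse. Given holomorphic vector fields $X_0,\dots,X_m$ on a complex manifold, consider the control system in complex time
\begin{equation}\label{system}
\frac{dz}{dt}=X_0(z)+\sum_{j=1}^m b_j(t)X_j(z).
\end{equation}
It has no movable singularities if each local solution extends to an entire curve $\C\to M$. The model is the Riccati equation on $M=\mathbb P^1$, which has this property for all polynomials $b_j$. The next theorem characterizes the systems which behave in this way, in every dimension and on every manifold.

\begin{theorem}\label{converse}
Let $\g$ be the Lie algebra generated by holomorphic vector fields $X_0,\dots,X_m$ on a connected complex manifold $M$. The following are equivalent:
\begin{itemize}
\item[(a)] for all polynomials $b_1,\dots,b_m\in\C[t]$, every local solution of \eqref{system} extends to an entire curve;
\item[(b)] every element of $\g$ is complete;
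\item[(c)] $\g$ is generated by complete vector fields and satisfies a non-Witt identity.
\end{itemize}
Conditions \textup{(b)} and \textup{(c)} are equivalent for every Lie algebra of holomorphic vector fields on $M$, finitely generated or not.
\end{theorem}

Thus, for complete holomorphic generators, the validity of Palais' theorem depends only on the isomorphism class of $\g$. The two theorems together give a statement in which identities no longer appear, and which is false over $\R$ (Example \ref{real}).

\begin{corollary}[Completeness passes to commutators]\label{cor}
If all solutions of \eqref{system} are entire for all polynomial controls, then \eqref{cauchy} has global solutions for all iterated commutators $Y_1,\dots,Y_q$ of $X_0,\dots,X_m$ and all locally integrable complex controls.
\end{corollary}

In the Painlev\'e--Gambier classification of second order equations one observes that the equations which retain free functions in their canonical form are linearizable. The main case is Gambier's cascade of two Riccati equations; see \cite{GRL}. Theorem \ref{converse} gives a form of this principle in all dimensions. Indeed, under (c), the proof of Theorem \ref{direct} integrates \eqref{system} by means of the flows of the generators and finitely many successive Lie systems, each attached to a finite dimensional Lie algebra. The closest precedent of (b)$\Rightarrow$(c) that we know is Lempert's theorem \cite{Le} that the complexified algebra of all vector fields on a compact manifold does not integrate to a Lie group.

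The proofs start from Cartan's classification of primitive Lie algebras, used in the spirit of Guillemin's Jordan--H\"older theory \cite{Gu68}. If no infinite dimensional factor occurs, we lift trajectories through the factors one at a time. As in \cite{BMM}, we use products of flows with a uniform step. If such a factor occurs, we build from it holomorphic functions $F$ which force long commutators to be as large as any given power of $|F|$. Under (a), Nevanlinna theory bounds all commutators, in the mean, by one fixed power of $|F|$. This gives a contradiction.

\section{Palais' theorem under a polynomial identity}

\subsection{Algebraic preliminaries}\quad

\step{Fact 1.} For $d\ge1$ consider the Lie polynomial
\[
P_d(A,B_0,\dots,B_d)=\sum_{\pi}\sgn(\pi)\bigl[\ad_A^{\pi(d)}B_d,\bigl[\dots,[\ad_A^{\pi(1)}B_1,\ad_A^{\pi(0)}B_0]\dots\bigr]\bigr],
\]
where $\pi$ runs over the permutations of $\{0,\dots,d\}$. By the Cayley--Hamilton theorem, $P_d$ vanishes on Lie algebras of dimension at most $d$, and on $k\times k$ matrices over a commutative algebra if $k^2\le d$. It does not vanish on $W$: take $A=z\p_z$ and $B_i=z^{2^i+1}\p_z$, and use the Vandermonde determinant.

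Let $V_d(\fh)$ be the span of the values of $P_d$ on a Lie algebra $\fh$. It is stable under automorphisms and derivations. Hence the iterates $V_d^j(\fh)$ are ideals of $\fh$, stable under automorphisms. Also, $V_d(\fh)$ lies in every ideal of codimension at most $d$. Since $W$ is simple, $V_d^j(W)=W$. Therefore $\fh$ satisfies a non-Witt identity whenever $V_d^j(\fh)=0$. The same use of simplicity shows that non-Witt identities pass to extensions.

\step{Fact 2.} Let $\g$ be a Lie algebra of vector fields on $M$. Its \emph{formal closure} $\hg$ consists of the vector fields $Y$ such that, for all $y\in M$ and all $k$, the jet $j^k_yY$ belongs to $j_y^k\g$. It is a Lie algebra with the same identities as $\g$. It is closed under differentiation and integration with respect to parameters.

Let $X_t=\sum b_j(t)X_j$, with $X_j\in\g$ and polynomial $b_j$, and assume that all its integral curves are defined on $\K$. Then its flow $\phi_t$ satisfies
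\begin{equation}\label{inv}
\phi_t^*\,\hg=\hg .
\end{equation}
Indeed, for $Y\in\g$ the curve $t\mapsto j^k_y(\phi_t^*Y)$ is analytic, and all its derivatives at $0$ lie in $j_y^k\g$. So $\phi_t^*\g\subset\hg$, and hence $\phi_t^*\hg\subset\hg$. The same argument applies to the reversed flow.

Now let $\g$ be generated by a set $\mathcal H$ of complete fields, and let $G$ be the group generated by their flows. The \emph{conjugates} $\phi^*X$, with $\phi\in G$ and $X\in\mathcal H$, are complete elements of $\hg$ with flows in $G$. Their $k$-jets span $j_y^k\g$ for all $y$ and $k$. To see this, note that the formal closure of their span is $G$-invariant. It is therefore stable under $\ad X$ for $X\in\mathcal H$, and so it contains $\g$.

\step{Fact 3.} Fix $x\in M$ and put $\hg^{(k)}=\{Y\in\hg:j^k_xY=0\}$. These subspaces define a topology on $\hg$ in which the bracket is continuous and $\g$ is dense. A subspace is open if it contains some $\hg^{(k)}$.

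Let $\phi_t\in G$ be a finite product of flows whose times are absolutely continuous functions of $t$. Assume that $\phi_0=\id$, and let $V_t=\dot\phi_t\circ\phi_t^{-1}\in\hg$ be the velocity. If $\fa$ is an open subspace and $[V_t,\fa]\subset\fa$ for a.e.\ $t$, then $\phi_t^*\fa=\fa$. Indeed, $Y_t=(\phi_t)_*Y$ solves $\dot Y_t=-[V_t,Y_t]$. Modulo $\fa$ this is a finite dimensional linear equation with integrable coefficients. Thus $Y_t\in\fa$ if and only if $Y\in\fa$.

\step{Fact 4.} The \emph{simple Cartan algebras} are the following algebras $L$ of formal vector fields at $0\in\C^n$: all fields; the divergence free fields ($n\ge2$); the Hamiltonian fields for $dy_1\wedge dy_2+\dots+dy_{n-1}\wedge dy_n$; and, for $n=2\mu+1\ge3$, the contact fields for
\[
\theta=dy_n+\sum_{i=1}^\mu(y_i\,dy_{\mu+i}-y_{\mu+i}\,dy_i).
\]
Every nonzero ideal of $L$ is dense. Put $L^+=L+\C\mathcal E$, where $\mathcal E=\sum y_i\p_i$, except in the contact case, where $y_n\p_n$ is replaced by $2y_n\p_n$. Then $[L^+,L^+]\subset L$.

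We use Cartan's theorem in the following form \cite{GQS,Gu70}. \emph{Suppose that an infinite dimensional, linearly compact, complex Lie algebra has an open maximal subalgebra containing no nonzero ideal. Then it is topologically isomorphic to some $L$ or $L^+$, and the subalgebra corresponds to the fields vanishing at $0$.}

Each $L$ contains a copy of $W$. In the first case send $v(z)\p_z$ to $v(y_1)\p_1$. In the next two cases send it to $v(y_1)\p_1-v'(y_1)y_2\p_2$, and in the last to $v(y_n)\p_n+\frac12v'(y_n)\sum_{i<n}y_i\p_i$.

\begin{proposition}\label{alt}
Let $\fh=\hg$ if $\K=\C$, and $\fh=\hg\otimes\C$ if $\K=\R$. At each $x\in M$ at least one of the following holds.
\begin{itemize}
\item[(A)] There are open subalgebras $\fh=\fa_0\supset\dots\supset\fa_r$, each an ideal of the preceding one, with $\fa_r\subset\fh^{(0)}$.
\item[(B)] There are a subalgebra $\fa\supset\fh^{(0)}$, a simple Cartan algebra $L$, a continuous homomorphism $\rho:\fa\to L^+$ and an ideal $I=V_d^j(\fh)\subset\fa$, such that $\rho(I)$ is a dense subalgebra of $L$ and the elements of $\rho(\fh^{(0)})$ vanish at $0$.
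\end{itemize}
Moreover, $\g$ satisfies a non-Witt identity if and only if \textup{(B)} holds at no point.
\end{proposition}

\begin{proof}
Choose subalgebras $\fh=\fk_0\supset\dots\supset\fk_r=\fh^{(0)}$, each maximal in the preceding one. For a given $j$, put $\fb_0=\fk_{j+1}$ and $\fb_{k+1}=\{Y\in\fb_k:[Y,\fk_j]\subset\fb_k\}$. Then $\fb_k\supset\fh^{(k)}$, and $J_j=\bigcap_k\fb_k$ is the largest ideal of $\fk_j$ contained in $\fk_{j+1}$. If $J_j$ has finite codimension, it equals some $\fb_k$ and is open. Put $\fa_0=\fh$ and $\fa_{j+1}=\fa_j\cap J_j$. Then $\fa_j\subset\fk_j$, and $\fa_{j+1}$ is an ideal of $\fa_j$. If all the $J_j$ have finite codimension, (A) holds.

Otherwise, let $j$ be the first index for which $J_j$ has infinite codimension, and put $\fa=\fk_j$. Cartan's theorem applies to $\varprojlim\fa/\fb_k$ and to the closure of the image of $\fb_0$. It gives $\rho$, and the closure of $\rho(\fa)$ contains $L$. Take $d\ge\max(1,\operatorname{codim}\fa_j)$. Then $V_d^j(\fh)\subset\fa_j\subset\fa$, so $I=V_d^{j+1}(\fh)$ satisfies
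\[
V_d^{j+1}(\fa)\subset I\subset[\fa,\fa].
\]
The second inclusion gives $\rho(I)\subset L$. Since $W\subset L$, the ideal $V_d(L)$ is nonzero, hence dense. Applying this $j+1$ times, the first inclusion shows that $\rho(I)$ is dense in $L$. So (B) holds.

If (B) holds somewhere, every identity of $\g$ holds in $L$ by continuity, hence in $W$. If (B) holds nowhere, then (A) holds everywhere. In that case the closed sets $\{x:\text{all elements of }V_d^d(\fh)\text{ vanish at }x\}$, $d\ge1$, cover $M$. By Baire's theorem one of them has interior points. Analyticity gives $V_d^d(\fh)=0$, and Fact 1 applies.
\end{proof}

\subsection{Proof of Theorem \ref{direct}}
Fix $x\in M$ and $T>0$. By Proposition \ref{alt}, (A) holds at $x$. Intersecting with $\hg$ if $\K=\R$, we obtain open subalgebras $\hg=\fa_0\supset\dots\supset\fa_r$, each an ideal of the preceding one, with $\fa_r\subset\hg^{(0)}$.

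Call a measurable family $(Y_t)_{0\le t\le T}$ in $\hg$ \emph{integrable} if each of its $C^k$ norms on each compact set is integrable in $t$. We prove by descending induction on $j$ that, for every integrable family in $\fa_j$, the solution of $\dot\gamma=Y_t(\gamma)$, $\gamma(0)=x$, exists on $[0,T]$. For $j=r$ the solution is constant. Assume the claim for $j+1$, and let $Y_t\in\fa_j$.

\step{Step 1.} We reproduce $Y_t$ modulo $\fa_{j+1}$ by a product of flows, as in the method of Wei and Norman \cite{WN}. A bar denotes the class in $\hg/\fa_{j+1}$. By Fact 2 there are conjugates $Z_1,\dots,Z_d$ whose classes form a basis of this space. For $h,v\in\K^d$ put
\[
E(h)=e^{h_1Z_1}\circ\dots\circ e^{h_dZ_d},\qquad \sigma_h(v)=(\p_vE(h))\circ E(h)^{-1}\in\hg .
\]
The linear map $\overline\sigma_0$ is invertible. Hence there are $\e,C>0$ with $|\overline\sigma_h^{\,-1}|\le C$ for $|h|\le\e$. Divide $[0,T]$ into finitely many intervals $[t_i,t_{i+1}]$, on each of which $C\int|\overline Y_t|\,dt<\e$. The problem
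\begin{equation}\label{lift}
\dot h=\overline\sigma_h^{\,-1}(\overline Y_t),\qquad h(t_i)=0,
\end{equation}
has a solution on the whole of $[t_i,t_{i+1}]$. Put $\phi_0=\id$, and $\phi_t=E(h(t))\circ\phi_{t_i}$ on this interval. The velocity $V_t=\sigma_h(\dot h)$ is integrable, and $Y_t-V_t\in\fa_{j+1}$.

\step{Step 2.} In particular $V_t\in\fa_j$, so $[V_t,\fa_{j+1}]\subset\fa_{j+1}$. By Fact 3, the integrable family $\phi_t^*(Y_t-V_t)$ lies in $\fa_{j+1}$. Its integral curve $\eta$ from $x$ exists on $[0,T]$ by the inductive hypothesis. Then $\gamma(t)=\phi_t(\eta(t))$ satisfies $\dot\gamma=V_t(\gamma)+(Y_t-V_t)(\gamma)$, and the claim follows.

The case $j=0$ solves \eqref{cauchy} for positive times, and time reversal gives negative times. If $\K=\C$ and $Y\in\g$, the commuting real flows of $Y$ and $iY$ combine into the complex flow. \qed

\medskip
By the Maurer--Cartan equation for $\sigma$, the fields $h\mapsto\overline\sigma_h^{\,-1}(\overline Y)$, with $Y\in\fa_j$, form a Lie algebra isomorphic to $\fa_j/\fa_{j+1}$. So the equations \eqref{lift} are the Lie systems mentioned in the introduction. Analyticity entered the proof only through \eqref{inv}. The argument therefore works for $C^\infty$ fields whenever $G$ preserves $\hg$, and in particular when $\dim\g<\infty$.

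\begin{example}\label{line}
On $\R$, the fields $x^2\sin^2x\,\p_x$ and $x^2\cos^2x\,\p_x$ are complete, because their zeros are unbounded in both directions. Their sum is not complete. The Lie algebra they generate satisfies all the identities of $W$, as does any algebra of vector fields on the line.
\end{example}

\begin{example}\label{smooth}
Let $J_0<J_1<\cdots$ be disjoint closed intervals in $(0,1)$. Let $\chi_i\ge0$ be smooth, supported in $J_i$, with integral $1$. Let $v_i$ be smooth, supported in $[i-1,i+2]$, and equal to $1$ on $[i,i+1]$. The fields
\[
X=\p_x,\qquad Y=\sum_{i\ge0}\chi_i(x)v_i(y)\p_y
\]
are smooth and complete on $\R^2$. The fields $\ad_X^kY$, $k\ge0$, commute, so the derived algebra is abelian. Along the integral curve of $X+Y$ from the origin, $y$ goes from $i$ to $i+1$ while $x$ crosses $J_i$. Hence this curve blows up by time $1$.
\end{example}

\section{The converse for holomorphic control systems}

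\subsection{Wronskians and iterated integrals}
Let $L$ be a simple Cartan algebra in $n$ variables. For a finite set $S\subset L$ put
\[
\Delta(S)=\max\{|\det(Z_1(0),\dots,Z_n(0))|:Z_1,\dots,Z_n\in S\}.
\]
Once an integer $k$ is fixed, $S'$ denotes the set of nested commutators of length $1,\dots,k+1$ of elements of $S$. The next lemma uses Wronskians to produce scalar functions from vector fields, an idea familiar from Razmyslov's work \cite{Ra}. The choice of a frame of maximal determinant comes from \cite{NSW} and is also used in \cite{BMM}.

\begin{lemma}\label{wronski}
There are integers $k,\nu$, a constant $C_0\ge1$ and a $\nu$-linear form $f$ on $L$, depending only on $k$-jets, with the following properties. Write $\bY=(Y_1,\dots,Y_\nu)$.
\begin{itemize}
\item[(i)] For each $\bY$ there is a covector $Df(\bY)\in(\C^n)^*$ such that
\[
\sum_if(Y_1,\dots,[U,Y_i],\dots,Y_\nu)=\langle Df(\bY),U(0)\rangle\quad\text{for all }U\in L^+.
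\]
These covectors span $(\C^n)^*$.
\item[(ii)] If $Y_1,\dots,Y_\nu\in S$ and $\Delta(S)>0$, then $|f(\bY)|\le C_0\bigl(\Delta(S')/\Delta(S)\bigr)^{C_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\fs_j$ be the space of degree $j$ parts of those elements of $L$ which have no terms of lower degree, and let $d_j=\dim\fs_j$. Taking $j$-th derivatives, we regard $\fs_j$ as a subspace of $T_j=((\C^n)^*)^{\otimes j}\otimes\C^n$. Invertible matrices act on tensors by pullback, and we use the standard Hermitian norms.

The space of $k$-jets of $L$ has dimension $R=d_0+\dots+d_k$. Choose a basis of it whose leading parts give bases of $\fs_0,\dots,\fs_k$. Let $w(Y_1,\dots,Y_R)$ be the determinant of the $k$-jets in this basis. Let $\bp\in\bigotimes_{j\le k}\bigwedge^{d_j}T_j$ be the exterior product of the leading parts.

Given $S$, put $K=\Delta(S')/\Delta(S)\ge1$. Choose $Z_1,\dots,Z_n\in S$ realizing $\Delta(S)$, and let $Z$ be the matrix with columns $Z_i(0)$. By Cramer's rule,
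\begin{equation}\label{cramer}
|Z^{-1}Y(0)|\le\sqrt n\,K\quad\text{for all }Y\in S'.
\end{equation}
The constants $c,C>0$ below do not depend on $S$.

\step{Step 1.} We claim that
\begin{equation}\label{upper}
|w(Y_1,\dots,Y_R)|\,|Z^*\bp|\le CK^R\quad\text{for }Y_1,\dots,Y_R\in S.
\end{equation}
Let $\Theta(Y)\in T_0\oplus\dots\oplus T_k$ have the components $Z^{-1}[Z_{i_1},\dots,[Z_{i_j},Y]\dots](0)$. It depends linearly on the $k$-jet of $Y$. By \eqref{cramer}, $|\Theta(Y)|\le CK$ for $Y\in S$. If $Y$ has leading part $P\in\fs_j$, the components of $\Theta(Y)$ in $T_0,\dots,T_{j-1}$ vanish, and the one in $T_j$ is $Z^*P$. By triangularity, the component of $\Theta(Y_1)\wedge\dots\wedge\Theta(Y_R)$ in $\bigotimes\bigwedge^{d_j}T_j$ is $w(Y_1,\dots,Y_R)Z^*\bp$. This proves \eqref{upper}.

\step{Step 2.} Define $a$ by $(e^{s\mathcal E})^*\bp=(\det e^{s\mathcal E})^a\,\bp$ for real $s$. We claim that $a$ is rational, that $a>0$ for large $k$, and that
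\begin{equation}\label{lower}
|Z^*\bp|\ge cK^{-C}|\det Z|^a .
\end{equation}

We use the following observation of Kempf and Ness \cite{KN}. If a tensor $\bp$ is fixed by a subgroup of $SU(l)$ which is irreducible on $\C^l$, then $|B^*\bp|\ge|\bp|$ for all $B\in SL(l,\C)$. Indeed, for Hermitian $A$ the function $s\mapsto|(e^{sA})^*\bp|^2$ is convex. By Schur's lemma its derivative at $0$ vanishes when $A$ is traceless. The inequality now follows from the polar decomposition.

In the first three Cartan cases, $\bp$ is fixed by $SU(n)$ or by the compact symplectic group, and $a=\frac1n\sum_{j\le k}(j-1)d_j$. Writing $Z$ as a scalar multiple of an element of $SL(n,\C)$, we get $|Z^*\bp|\ge|\det Z|^a|\bp|$. The claim follows.

In the contact case, the elements of $L$ are the fields
\[
X_H=\bigl(H-\tfrac12\mathcal E'H\bigr)\p_n+\tfrac12(\p_nH)\mathcal E'+\tfrac12\sum_{i=1}^\mu\bigl((\p_iH)\p_{\mu+i}-(\p_{\mu+i}H)\p_i\bigr),\qquad\mathcal E'=\sum_{i<n}y_i\p_i,
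\]
where $H$ is a formal power series. A basis of $\fs_j$ consists of $X_{y_n^j}$ and of the last sum in this formula, taken for each monomial $H\ne y_n^{j+1}$ of degree $j+1$. So $d_j$ is the number of monomials of degree $j+1$. Pullback by $\operatorname{diag}(\lambda I_{2\mu},\tau)$ multiplies $X_{y_n^j}$ by $\tau^{j-1}$. It multiplies the element coming from a monomial of degree $i$ in $y_n$ by $\tau^i\lambda^{j-1-i}$. Over all monomials of degree $j+1$, the exponents of any one variable add up to $(j+1)d_j/n$. Hence $\bp$ is multiplied by $\lambda^{2\mu a'}\tau^{a''}$, where
\[
a'=\sum_{j=0}^k\Bigl(\frac{(j+1)d_j}n-\frac{d_j-1}\mu\Bigr),\qquad a''=\sum_{j=0}^k\Bigl(\frac{(j+1)d_j}n-2\Bigr).
\]
Thus $a=(\mu a'+a'')/(\mu+1)$. Since $d_j\ge2\mu+1$, we have $a''\ge a'$. Also $a'>0$ for large $k$.

After replacing the $Z_i$ by unitary combinations, we may assume that the first $2\mu$ columns of $Z$ lie in $\{y_n=0\}$. This affects neither $|Z^*\bp|$ nor $|\det Z|$. Now $Z=u\operatorname{diag}(B,\tau)$, where $u$ is the exponential of a combination of the fields $y_n\p_i\in\fs_1$, $i<n$. The map $u$ preserves each $\fs_j$ and is unipotent, so it fixes $\bp$. The observation above, with $l=2\mu$ and the compact symplectic group, gives
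\[
|Z^*\bp|\ge|\det B|^{a'}|\tau|^{a''}|\bp|=|\det Z|^a\Bigl(\frac{|\tau|^\mu}{|\det B|}\Bigr)^{\frac{a''-a'}{\mu+1}}|\bp| .
\]
Let $i,l\le2\mu$. Since $Z_i$ is a contact field and $\theta(Z_l)(0)=0$, we have $Z_i(\theta(Z_l))=\theta([Z_i,Z_l])$ at $0$. The same holds with $i,l$ exchanged, and therefore $d\theta(Z_i,Z_l)=\theta([Z_i,Z_l])$ at $0$. By \eqref{cramer}, this number has modulus at most $CK|\tau|$. Taking the Pfaffian gives $|\det B|\le C(K|\tau|)^\mu$, and \eqref{lower} follows.

\step{Step 3.} Fix $k$ with $a>0$, and write $a=a_1/a_2$ with positive integers $a_1,a_2$. Let $f$ be the product of $a_2$ copies of $w$ and $a_1$ copies of $\det(Y_1(0),\dots,Y_n(0))$, all in separate arguments. Then (ii) follows from \eqref{upper} and \eqref{lower}.

Let $U\in L^+$ vanish at $0$. The sum in (i) is then $\chi(U)f(\bY)$, where $\chi(U)$ is $a_2$ times the trace of $\ad U$ on $k$-jets plus $a_1$ times its trace on $0$-jets. It depends only on the linear part of $U$, and it vanishes on commutators of linear parts. In each Cartan case, the algebra of linear parts is spanned by its commutators and by $\mathcal E$. Finally $\chi(\mathcal E)=0$ by the definition of $a$. Hence $\chi=0$, and $Df(\bY)$ is well defined.

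Suppose that $v=U(0)$, with $U\in L$, is annihilated by all the covectors $Df(\bY)$. Take $\bY$ with $f(\bY)\ne0$, and take $Q\in L$ with zero $k$-jet. Add $Q$ to one argument of the first copy of $w$. The sum in (i) changes by a nonzero multiple of that copy of $w$, with $[U,Q]$ in place of the chosen argument. This must vanish for each argument, so the $k$-jet of $[U,Q]$ is zero. Thus $\p_v\fs_{k+1}=0$. In the first three cases such vectors $v$ form a proper invariant subspace, and so $v=0$. In the contact case, $y_n^{k+1}\p_1\in\fs_{k+1}$ gives $v_n=0$, and the Hamiltonian fields in $y_1,\dots,y_{2\mu}$ then give $v=0$.
\end{proof}

The second lemma is a variant of the linear independence of iterated integrals, see \cite{Fl}. It says that words of bounded length can be recovered by varying only high Taylor coefficients of the controls. For the moment, regard $X_0,\dots,X_m$ as free noncommuting letters. Let $\beta_{ij}$, for $i\ge0$ and $1\le j\le m$, be commuting variables. Define the coefficients $\Gamma_\ell$ of the Chen--Fliess series by
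\[
X(s)=X_0+\sum_{i,j}\beta_{ij}s^iX_j,\qquad
\sum_{\ell\ge0}\Gamma_\ell s^\ell=1+\sum_{l\ge1}\int_{0<s_1<\dots<s_l<s}X(s_1)\cdots X(s_l)\,ds_1\cdots ds_l .
\]
Give weight $1$ to $X_0$ and weight $i+1$ to $\beta_{ij}X_j$. Then $\Gamma_\ell$ is homogeneous of weight $\ell$. In particular it involves only the $\beta_{ij}$ with $i<\ell$.

\begin{lemma}\label{chen}
For all integers $p\ge1$ and $c\ge0$ there is $c'>c$ with the following property. Every word of length at most $p$ is a linear combination, with coefficients polynomial in the $\beta_{ij}$ with $i<c'$, of derivatives $\p^\alpha\Gamma_\ell$. Here $\ell\le c'$, $|\alpha|\le p$, and $\p^\alpha$ involves only variables $\beta_{ij}$ with $c\le i<c'$.
\end{lemma}

\begin{proof}
There are finitely many words, so it suffices to find the combinations without the bounds involving $c'$. We use induction on the number $e$ of letters $X_0$ in the word. Let its other letters be $X_{j_1},\dots,X_{j_l}$, in this order. Take $i_1,\dots,i_l\ge c$ and $\ell=e+\sum_a(i_a+1)$. Counting weights, we find
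\[
\p_{\beta_{i_1j_1}}\cdots\p_{\beta_{i_lj_l}}\Gamma_\ell=\int_{[0,1]^l}s_1^{i_1}\cdots s_l^{i_l}\,\kappa(s)\,ds+\cdots,
\]
where the omitted terms are polynomial multiples of words of length at most $l+e$ with fewer than $e$ letters $X_0$. The kernel $\kappa$ does not depend on $i_1,\dots,i_l$. For $s_1<\dots<s_l$ it is the part of degree $e$ in $X_0$ of
\[
\exp(s_1X_0)X_{j_1}\exp((s_2-s_1)X_0)\cdots X_{j_l}\exp((1-s_l)X_0).
\]
On the other simplices the letters and the times are permuted accordingly.

By the Weierstrass theorem, a linear functional which kills all these integrals kills $\kappa(s)$ for a.e.\ $s$. On the simplex $s_1<\dots<s_l$, the words occurring in $\kappa$ have linearly independent coefficients: up to constants, these are the monomials of degree $e$ in the barycentric coordinates. So the given word lies in the span of the integrals. The inductive hypothesis handles the omitted terms.
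\end{proof}

\subsection{Proof of Theorem \ref{converse}}
Assume (c). Theorem \ref{direct} gives (b). It also shows that solutions of \eqref{system} can be continued along every piecewise smooth path in $\C$, so (a) follows from the monodromy theorem.

Conversely, each of (a) and (b) implies that $\g$ is generated by complete fields. Under (a), take $X_0$ and the $X_0+X_j$. Suppose that $\g$ satisfies no non-Witt identity. By Proposition \ref{alt}, (B) holds at some point $x$. Fix the corresponding $\fa,\rho,I,L$, and the form $f$ of Lemma \ref{wronski}. By continuity $V_d^j(\g)$ is dense in $I=V_d^j(\hg)$. Hence $\rho(I\cap\g)$ is dense in $L$. We contradict (b) in Step 2 and (a) in Steps 3--5. Steps 1 and 2 do not use finite generation.

\step{Step 1.} We construct holomorphic functions from $f$. Let $\mathcal U=(I\cap\g)^{\otimes\nu}$. The adjoint action makes $\mathcal U$ a $\g$-module, and we write this action as $Z\cdot u$. Let $\phi$ be an automorphism of $M$ with $\phi^*\hg=\hg$. Then $\phi^*I=I$ by Fact 1, so $\rho_\phi=\rho\circ\phi^*$ is a homomorphism from $I$ to $L$. For $u=Y_1\otimes\dots\otimes Y_\nu$ put
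\[
u(\phi)=f(\rho_\phi Y_1,\dots,\rho_\phi Y_\nu),\qquad Du(\phi)=Df(\rho_\phi Y_1,\dots,\rho_\phi Y_\nu),
\]
and extend linearly. By Lemma \ref{wronski}(i),
\begin{equation}\label{action}
(Z\cdot u)(\phi)=\langle Du(\phi),(\rho_\phi Z)(0)\rangle\quad\text{for }Z\in I\cap\g .
\end{equation}
Since $\rho$ is continuous, $u(\phi)$ is a polynomial in finite jets of the $\phi^*Y_i$ at $x$. So if $\phi$ depends holomorphically on parameters, so does $u(\phi)$. For a tangent vector $v$ to the parameter space, let $\omega(v)$ be the vector field $(d\phi)^{-1}\p_v\phi$ on $M$. Then $\p_v(\phi^*Y)=[\omega(v),\phi^*Y]$, and therefore
\begin{equation}\label{deriv}
\p_v\bigl(u(\phi)\bigr)=\langle Du(\phi),(\rho\,\omega(v))(0)\rangle\quad\text{whenever }\omega(v)\in\fa .
\end{equation}
In particular this derivative vanishes if $\omega(v)\in\hg$ and $\omega(v)(x)=0$.

By density we can choose decomposable $u_1,\dots,u_n\in\mathcal U$ such that the covectors $Du_i(\id)$ form a basis. We can also choose $U_1,\dots,U_n\in I\cap\g$ such that the vectors $(\rho U_i)(0)$ form the standard basis of $\C^n$.

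\step{Step 2.} Assume (b). We use a rescaling argument of the kind introduced by Rebelo \cite{Re}. Let $Q\in L$ be the image of $z^2\p_z$ from Fact 4. It is homogeneous quadratic, and $Q(v)=v$ for a coordinate vector $v$. Choose $Y\in I\cap\g$ such that $\rho Y$ and $Q$ have the same $2$-jet. Put
\[
\phi=e^{tY}\circ e^{h_1U_1}\circ\dots\circ e^{h_nU_n},\qquad F(t,h)=(u_1(\phi),\dots,u_n(\phi)).
\]
The map $F$ is entire. The fields $\omega(\p_t)=\phi^*Y$ and $\omega(\p_{h_i})$ belong to $I$ and do not depend on $t$. By Taylor's formula,
\[
(\rho\,\omega(\p_t))(0)=Q(h)+O(|h|^3),\qquad(\rho\,\omega(\p_{h_i}))(0)=(\rho U_i)(0)+O(|h|).
\]
By \eqref{deriv}, near $h=0$ there is a holomorphic vector field $\xi(h)=Q(h)+O(|h|^3)$ with $\p_tF=\xi F$. Consequently $F(t,h(0))=F(0,h(t))$ whenever a solution of $dh/dt=\xi(h)$ is continued along a path starting at $t=0$ and remains near the origin.

As $\e\to0$, we have $\e^{-2}\xi(\e h)\to Q(h)$ locally uniformly. The integral curve of $Q$ from $v$ is $v/(1-\tau)$. Continuing along the circle $|\tau-1|=1$, we obtain
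\[
\frac{F(\tau/\e,\e v)-F(0,0)}\e\longrightarrow\frac1{1-\tau}\bigl(\langle Du_i(\id),v\rangle\bigr)_{i\le n}
\]
uniformly on the circle. The left side is entire in $\tau$, while the right side has a nonzero residue. This contradiction proves (b)$\Rightarrow$(c).

\step{Step 3.} From now on assume (a). We first set up a parameter space. By Fact 2, choose conjugates $Z_1,\dots,Z_d$ whose values at $x$ form a basis of $\{Y(x):Y\in\g\}$. Put
\[
E(h)=e^{(e^{h_1}-1)Z_1}\circ\dots\circ e^{(e^{h_d}-1)Z_d}.
\]
For $q\ge0$ let $\mathcal P_q=\C^d\times\C\times\C^{m(q+1)}$. To $(h,t,\beta)\in\mathcal P_q$ associate the controls $b_j(\tau)=\sum_{i\le q}\beta_{ij}(\tau-t)^i$ and the automorphism
\[
\phi=\psi_t\circ E(h),
\]
where $\psi_\tau$ is the flow of \eqref{system} from time $0$ to time $\tau$. By (a), $\phi$ is defined and holomorphic on the whole of $\mathcal P_q$. By \eqref{inv}, it preserves $\hg$. Write $\widetilde u$ for the entire function $u(\phi)$ on $\mathcal P_q$.

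All the fields $\omega(v)$ belong to $\hg$. For a variation $\delta b$ of the controls this follows from the formula $\omega=E(h)^*\int_0^t\psi_\tau^*(\sum_j\delta b_j(\tau)X_j)\,d\tau$, and for variations of $t$ and $h$ it is immediate. For small $h$, the vectors $\omega(\p_{h_i})(x)$ span the values of $\hg$ at $x$. By the remark after \eqref{deriv}, at such points each $v$ can be replaced by a vector in the $h$ directions without changing any of the numbers $d\widetilde u(v)$.

Call decomposable elements of $\mathcal U$ \emph{independent} if, for some $q$, the differentials of the corresponding functions are linearly independent somewhere on $\mathcal P_q$. By the preceding paragraph and analyticity, their differentials with respect to $h$ alone are then generically independent. So there are at most $d$ of them. The elements $u_1,\dots,u_n$ are independent, as we see by applying \eqref{deriv} at the origin. Extend them to a maximal independent family $u_1,\dots,u_N$. For all sufficiently large $q$, the map $F=(\widetilde u_1,\dots,\widetilde u_N)$ satisfies
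\begin{equation}\label{rank}
\p_hF\text{ has generic rank }N,\qquad d\widetilde u\wedge dF_1\wedge\dots\wedge dF_N=0\quad\text{for all }u\in\mathcal U .
\end{equation}
It is essential that $N$ does not depend on $q$.

Let $\mathcal M_r$ denote the mean over the sphere of radius $r$ in $\mathcal P_q$. Put $|F|=\max_i|F_i|$ and $T(r)=\mathcal M_r\log^+|F|$. Since $F$ is periodic and nonconstant in $h$, it is not a polynomial, so $\log r=o(T(r))$. Below, asymptotic estimates hold as $r\to\infty$ outside a set of finite measure. Call a function $\sigma\ge0$ \emph{small} if $\mathcal M_r\log^+\sigma=o(T(r))$. Moduli of polynomials are small, and so are sums and products of small functions.

Vitter's lemma on the logarithmic derivative \cite{Vi} states that a nonconstant meromorphic function $g$ of several variables, with Nevanlinna characteristic $T(r,g)$, satisfies
\[
\mathcal M_r\log^+|\p_ig/g|=O(\log r+\log^+T(r,g)).
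\]
Let $\mathcal K$ be the field generated over $\C$ by the coordinates, the $F_i$ and all their derivatives. Repeated use of the lemma shows that every $g\in\mathcal K$ has $T(r,g)=O(T(r))$, and that
\begin{equation}\label{lld}
|\p^\gamma g/g|\text{ is small for every nonzero }g\in\mathcal K\text{ and every multi-index }\gamma .
\end{equation}
We also use Jensen's inequality: $\mathcal M_r\log|g|\ge-O(1)$ for every entire $g\not\equiv0$.

\step{Step 4.} We claim that for every $p\ge1$, if $q$ is large enough, then
\begin{equation}\label{key}
\mathcal M_r\log^+\max_{w,\ i\le N}|\widetilde{w\cdot u_i}|\le(N+1)T(r)+o(T(r)),
\end{equation}
where $w$ runs over the words of length at most $p$ in $X_0,\dots,X_m$. Note that the factor $N+1$ does not depend on $p$.

Put $c_0=0$, and let $c_{l+1}$ be the integer which Lemma \ref{chen} associates with $p$ and $c_l$. Take $q\ge c_p$ so large that \eqref{rank} holds. Differentiation in $t$ at fixed controls is the operator
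\[
\mathcal D=\p_t+\sum_{i<q,\ j}(i+1)\beta_{i+1,j}\,\p_{\beta_{ij}} .
\]
It satisfies $\mathcal D\widetilde u=\widetilde{X_0\cdot u}+\sum_jb_j(t)\widetilde{X_j\cdot u}$. Write $\Gamma_\ell=\sum_w\Gamma_{\ell,w}(\beta)\,w$. Integrating this equation repeatedly and comparing Taylor coefficients, we get
\begin{equation}\label{taylor}
\mathcal D^\ell\widetilde u=\ell!\sum_w\Gamma_{\ell,w}(\beta)\,\widetilde{w\cdot u}.
\end{equation}

Let $m_c$ be the largest modulus of an $N\times N$ minor of the Jacobian of $F$ with respect to the variables $h$ and $\beta_{ij}$, $i\ge c$. Then $m_0\ge m_1\ge\dots\ge m_{q+1}$, and $m_{q+1}>0$ a.e.\ by \eqref{rank}. Put $\Lambda=m_0/m_{q+1}\ge1$. By \eqref{lld}, $m_0\le\sigma|F|^N$ with $\sigma$ small. Jensen's inequality for a nonzero minor of $\p_hF$ then gives
\begin{equation}\label{Lambda}
\mathcal M_r\log\Lambda\le NT(r)+o(T(r)).
\end{equation}

Fix a point with $m_{q+1}>0$. The product of the $p$ ratios $m_{c_l}/m_{c_{l+1}}$, $0\le l<p$, is at most $\Lambda$. So one of them is at most $\Lambda^{1/p}$; fix that $l$. Choose variables $\eta_1,\dots,\eta_N$ whose minor realizes $m_{c_{l+1}}$ at the point. For each variable $\zeta=\beta_{ij}$ with $c_l\le i<c_{l+1}$, there is a unique meromorphic vector field
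\[
D_\zeta=\p_\zeta-\sum_{a=1}^N\lambda_{\zeta a}\,\p_{\eta_a}\qquad\text{with }D_\zeta F=0.
\]
By Cramer's rule, $\lambda_{\zeta a}\in\mathcal K$ and $|\lambda_{\zeta a}|\le\Lambda^{1/p}$ at the chosen point.

By \eqref{rank}, $D_\zeta$ annihilates all the functions $\widetilde u$. It acts as $\p_\zeta$ on polynomials in the $\beta_{ij}$ with $i<c_{l+1}$, because no $\eta_a$ is one of these variables. Let $D^\alpha$ be a product of such fields, and let $\p^\alpha$ be the product of the corresponding $\p_\zeta$. For $\ell\le c_{l+1}$, formula \eqref{taylor} gives
\[
D^\alpha\mathcal D^\ell F_i=\ell!\sum_w(\p^\alpha\Gamma_{\ell,w})\,\widetilde{w\cdot u_i}.
\]
By Lemma \ref{chen}, each $\widetilde{w\cdot u_i}$ in \eqref{key} is therefore a combination, with polynomial coefficients, of functions $D^\alpha\mathcal D^\ell F_i$ with $|\alpha|\le p$.

Expand these functions by the Leibniz rule. Each term is the product of a polynomial, one derivative of $F_i$, and at most $p$ factors $\p^\gamma\lambda_{\zeta a}$. By \eqref{lld}, each such factor is bounded by $|\lambda_{\zeta a}|$ times a small function, and the derivative of $F_i$ is bounded by $|F_i|$ times a small function. There are only finitely many choices of $l$ and $\eta_1,\dots,\eta_N$. Hence there is a single small function $\sigma$ such that
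\[
\max_{w,i}|\widetilde{w\cdot u_i}|\le\sigma\,\Lambda\,|F|\qquad\text{a.e. on }\mathcal P_q .
\]
Together with \eqref{Lambda}, this proves \eqref{key}.

\step{Step 5.} We compare \eqref{key} with Lemma \ref{wronski}(ii). Let $S_0\subset I\cap\g$ consist of $U_1,\dots,U_n$ and the factors of $u_1,\dots,u_N$. Put $S_{j+1}=S_j'$, the commutators being taken in $\g$. Fix
\[
j>C_0\,n(N+1).
\]
Next choose $p$ so that every element of $S_j$ is a Lie polynomial of degree at most $p$ in $X_0,\dots,X_m$. Finally choose $q$ as in Step 4. Put
\[
A=\max_{Z\in S_j,\ i\le n}|\widetilde{Z\cdot u_i}|,\qquad J=\det\bigl(\widetilde{U_l\cdot u_i}\bigr)_{i,l\le n},\qquad\delta=|\det(Du_1(\phi),\dots,Du_n(\phi))| .
\]
The function $J$ is entire and nonzero at the origin. By \eqref{action},
\[
|J|\le\delta\,\Delta(\rho_\phi S_0),\qquad\delta\,\Delta(\rho_\phi S_j)\le n!\,A^n .
\]
Wherever $J\ne0$, we may apply Lemma \ref{wronski}(ii) to each of the sets $\rho_\phi S_0,\dots,\rho_\phi S_{j-1}$. Since $(\rho_\phi S_i)'=\rho_\phi S_{i+1}\supset\rho_\phi S_i$, we get
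\[
\frac{\Delta(\rho_\phi S_j)}{\Delta(\rho_\phi S_0)}\ge\Bigl(\frac{\max(1,|F|)}{C_0}\Bigr)^{j/C_0}.
\]
Therefore $|J|\max(1,|F|)^{j/C_0}\le CA^n$. Take logarithms and spherical means. Jensen's inequality for $J$ and \eqref{key} give
\[
\frac j{C_0}\,T(r)\le n(N+1)T(r)+o(T(r)).
\]
This contradicts the choice of $j$. Hence (a)$\Rightarrow$(c), and the theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis is condition (a). Thus (c) holds, and Theorem \ref{direct} applies to $\g$.
\end{proof}

\subsection{Examples}
The first example shows that the converse depends on the complex structure.

\begin{example}\label{real}
On $\R$ let $X_0=\p_x$ and $X_1=\sin(x^3)\p_x$. Both fields are bounded, so $\dot x=X_0+b(t)X_1$ has global solutions for every locally integrable real control. However,
\[
[X_1,[X_0,X_1]]=\bigl(3x\sin(2x^3)-9x^4\bigr)\p_x
\]
is not complete.
\end{example}

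The last two examples illustrate the two sides of Theorem \ref{converse}.

\begin{example}
On $\C\times\mathbb P^1$ let $X_0=\p_x+xy^2\p_y$ and $X_1=\p_y$. The system \eqref{system} is the Riccati equation $dy/dx=xy^2+b$. The algebra $\g$ contains $xy\p_y$, hence all the fields $x^k\p_y$, so it is infinite dimensional. It is contained in an extension of $\C\p_x$ by $\mathfrak{sl}_2(\C[x])$, and therefore it satisfies a non-Witt identity.
\end{example}

\begin{example}
For $n\ge2$, Andrist \cite{An} found three complete vector fields which generate all polynomial vector fields on $\C^n$. This algebra contains $W$. Let $M$ be any connected complex manifold which contains $\C^n$ as an open set and to which the three fields extend holomorphically. The Lie algebra they generate on $M$ is the same. Hence some polynomial controls give a solution of \eqref{system} which is not an entire curve in $M$. No such enlargement of the phase space removes the movable singularities.
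\end{example}

\end{document}
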